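\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\bar G}

\title{Leak and self-sustained oscillations in the voltage-conductance kinetic model for interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simplified voltage-conductance model, with no leak and with conductances on the whole line, Carrillo, Dou and Zhou proved that either the density converges to equilibrium or the firing rate diverges. They inferred that the leak causes the oscillations seen in simulations of the original model. We prove this for the original model, with its reflecting boundary. Without leak, the dichotomy holds for all parameters and the convergence is exponential. With any positive leak, any suprathreshold drive and any coupling below an explicit critical value, there are time periodic solutions whenever the noise is small enough. Their number tends to infinity as the noise vanishes. The range of couplings is optimal.
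\end{abstract}

{\small
\noindent\textbf{Keywords:} integrate-and-fire neurons, voltage-conductance model, kinetic Fokker-Planck equation, long time behavior, periodic solution, synchronization

\noindent\textbf{Mathematics Subject Classification:} 35B10; 35B40; 35Q84; 60H30; 92B20}

\section{Introduction}

A basic question about a mean-field model of neurons is whether it can oscillate under a constant drive. Periodic solutions have been constructed for time-elapsed models \cite{PPS} and for neurons that fire at random times \cite{CTV}. We study the question for the voltage-conductance model of Cai, McLaughlin, Rangan, Shelley and Tao \cite{CTSM,CTRM}, in which neurons fire at a fixed threshold. The density $p(t,v,g)$ of neurons with voltage $v\in(0,V_F)$ and conductance $g>0$ solves
\begin{equation}\label{pde}
\p_tp+\p_v(Jp)=\p_g\bigl((g-\gin(t))p+a(t)\p_gp\bigr),\qquad J(v,g)=-g_Lv+g(V_E-v).
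\end{equation}
There is no flux through $g=0$. The flux that leaves at $v=V_F$ re-enters at $v=0$ with the same conductance, and nothing else enters. Its total is the firing rate $N(t)$, which feeds back through
\begin{equation}\label{feedback}
\gin=g_0+g_1N,\qquad a=a_0+a_1N .
\end{equation}
Throughout, $V_E>V_F>0$, $g_0,g_1,a_0>0$ and $g_L,a_1\ge0$. We set
\[
g_F=\frac{g_LV_F}{V_E-V_F},\qquad U=\log\frac{V_E}{V_E-V_F}.
\]
The flux at $V_F$ is outgoing when $g>g_F$, so we call the drive suprathreshold if $g_0>g_F$.

Periodic solutions of \eqref{pde} were observed numerically by C\'aceres, Carrillo and Tao \cite{CCT}. Perthame and Salort \cite{PS13} studied steady states and a priori bounds. For the linear equation, convergence to equilibrium was proved in \cite{DPSZ}, and exponential convergence in \cite{DKXZ,FM}. Solutions of the nonlinear equation were constructed for weak coupling in \cite{FM} and recently for any coupling in \cite{FMS}. Instability and synchronization have been analyzed in reduced models \cite{PS19,CDRZ}. We know of no earlier proof that \eqref{pde} has a non-stationary periodic solution.

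The closest work is that of Carrillo, Dou and Zhou \cite{CDZ}. They make two simplifications: they take $g_L=0$, and they let $g$ range over $\R$. Their main result \cite[Theorem 2.4 and Section 2.5]{CDZ} is that solutions then converge in $L^1$ to the unique steady state if $g_1<U$, while $N(t)\to\infty$ if $g_1\ge U$. No rate of convergence is stated. They argue that the second simplification is harmless, so that the leak must be responsible for the oscillations.

We remove both simplifications. Theorem \ref{thm:noleak} proves the dichotomy on the half-line $g>0$, with an exponential rate. The Gaussian solutions used in \cite{CDZ} are not available there, and we use monotonicity and scaling instead. Theorem \ref{thm:leak} shows that the dichotomy fails for every $g_L>0$: periodic solutions exist for all $g_0>g_F$ and all $g_1<U$, if the noise is small. Neither the leak nor the coupling has to be small.

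The periodic solutions are close to states in which the neurons fire in synchronized clusters. That a leak favors synchrony is classical for instantaneous pulses \cite{MS}. With the exponentially decaying pulses of \eqref{pde}, however, a cluster attracts the neurons behind it and repels those ahead of it; see \cite[Appendix B]{OPT} for these two exponents in a current-based model. There is thus no contraction to perturb. We prove that the exponent is negative \emph{on average} over the cluster, and that noise prevents the repelling part from splitting off. A fixed point argument turns these two facts into a solution.

Section \ref{sec:2} defines solutions and states the results. Sections \ref{sec:3} and \ref{sec:4} treat the model without and with leak. The linear estimates are proved in the appendix.

\section{The model and its long time behavior}\label{sec:2}

\subsection{Probabilistic formulation}

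We use the stochastic process of Dou, Kong, Xu and Zhou \cite{DKXZ}, with time-dependent coefficients. As in \cite[Section 2.5]{CDZ}, we change variables to $u=\log\frac{V_E}{V_E-v}\in[0,U)$. Then $\dot v=J$ becomes $\dot u=g-\ell(u)$, with $\ell(u)=g_L(e^u-1)$. The $U$-periodic extension of $\ell$ satisfies
\[
0\le\ell\le g_F,\qquad \ell(x')-\ell(x)\le\beta(x'-x)\quad\text{for }x\le x',\qquad \beta=g_Le^U .
\]

An \emph{input} is a function $0\le n\in L^1_{\rm loc}[0,\infty)$. It determines $\gin=g_0+g_1n$ and $a=a_0+a_1n$. Given a Brownian motion $W$ and an independent initial state $(X_0,G_0)\in[0,U)\times[0,\infty)$, put
\begin{equation}\label{process}
\xi_t=\int_0^te^s\bigl(\gin\,ds+\sqrt{2a}\,dW_s\bigr),\quad
G_t=e^{-t}\Bigl(\xi_t-\min\bigl\{-G_0,\inf_{s\le t}\xi_s\bigr\}\Bigr),\quad
\dot X=G-\ell(X).
\end{equation}
Thus $G$ is the Ornstein-Uhlenbeck process reflected at $0$. The equation for $X$ is solved in one cell $[jU,(j+1)U)$ after another. When $X$ reaches the right end of a cell, the neuron spikes and continues in the next cell, and it never moves back to an earlier one. So there are $\lfloor X_t/U\rfloor$ spikes in $(0,t]$. Let $p(t)$ be the law of $(X_t\bmod U,G_t)$, viewed as a measure in $(u,g)$ or in $(v,g)$. Let $p_g(t)$ be the law of $G_t$, let $M(t)=\E G_t$, and let $N^{\rm out}=\frac d{dt}\E\lfloor X_t/U\rfloor$ when this expectation is absolutely continuous.

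By a \emph{solution} of \eqref{pde}--\eqref{feedback} we always mean a pair $(p,N)$ obtained in this way, with $M(0)<\infty$ and $n=N^{\rm out}=N$. Let $\mathcal J(ds,dg)$ be the mean measure of spikes. It is carried by $\{g\ge g_F\}$ and has time marginal $N\,ds$. For $\varphi\in C_c^2([0,V_F]\times[0,\infty))$ with $\p_g\varphi(v,0)=0$, It\^o's formula gives
\[
\Bigl[\int\varphi\,dp\Bigr]_0^t=\int_0^t\!\!\int\bigl(J\p_v\varphi+(\gin-g)\p_g\varphi+a\p_{gg}\varphi\bigr)dp\,ds+\int_0^t\!\!\int\bigl(\varphi(0,g)-\varphi(V_F,g)\bigr)d\mathcal J .
\]
This is the weak form of \eqref{pde} with its boundary conditions. Statements about $N(t)$ are meant for almost every $t$.

We record three elementary facts. First, let $b(t)=\int_0^te^{s-t}n(s)\,ds$. The conductance started from $0$ is
\[
G^0_t=\sup_{0\le s\le t}\int_s^te^{r-t}\bigl(\gin\,dr+\sqrt{2a}\,dW_r\bigr).
\]
By \eqref{process} and Doob's inequality in reversed time,
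\begin{equation}\label{moments}
0\le G_t-G_t^0\le e^{-t}G_0,\qquad
g_0(1-e^{-t})+g_1b\le\E G^0_t\le\|G_t^0\|_{L^2}\le g_0+g_1b+2\sqrt{a_0+2a_1b}.
\end{equation}
Second, $X$ is nondecreasing in $X_0$ and in the path $G$. For two trajectories with $X'\ge X$ on $[0,t]$, the one-sided bound on $\ell$ gives
\begin{equation}\label{compare}
X'_t-X_t\ge e^{-\beta t}(X_0'-X_0)+\int_0^te^{-\beta(t-s)}(G'_s-G_s)\,ds .
\end{equation}
Third, let $\zeta\not\equiv0$ be absolutely continuous with $\zeta(0)=0$ and $\|\zeta\|^2:=\int\dot\zeta^2/(2ae^{2s})\,ds<\infty$. Gaussian projection gives
\begin{equation}\label{split}
\xi=\xi^\perp+\theta\zeta,\qquad \theta\sim\mathcal N(0,\|\zeta\|^{-2})\ \text{independent of }\xi^\perp .
\end{equation}

The firing rate is a boundary flux, so it is not controlled by the mass. We control it with the norm
\[
\|p\|_*=\inf\Bigl\{\int(1+g)\,d\psi:\ p\le du\otimes\psi,\ \psi\text{ a measure on }[0,\infty)\Bigr\}.
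\]

\begin{lemma}\label{lem:linear}
The following hold, with constants $C,c>0$ independent of the input and of $p(0)$.
\begin{enumerate}
\item[(i)] If $\|p(0)\|_*<\infty$, then $N^{\rm out}$ exists and $N^{\rm out}(t)+\|p(t)\|_*\le Ce^{\beta t}\|p(0)\|_*(1+b(t))$.
\item[(ii)] For $0<t_0\le t\le t_1$, we have $\|p(t)\|_*\le C(t_0,t_1)(1+M(0)+b(t))$.
\item[(iii)] If $g_L=0$, then $p(1)\ge du\otimes\psi$ for some measure $\psi$ of mass at least $c$.
\item[(iv)] Let $n_i\to n$ weakly-$*$ in $L^\infty_{\rm loc}$ and $t_i\to t$. Let $p_i(0)\to p(0)$ weakly, with uniformly integrable conductances and $\|p(0)\|_*<\infty$. Then $p_i(t_i)\to p(t)$ weakly and $\E\lfloor X^i_{t_i}/U\rfloor\to\E\lfloor X_t/U\rfloor$.
\end{enumerate}
\end{lemma}

In particular, a global solution exists whenever $\|p(0)\|_*<\infty$. Indeed, let $\bar n$ solve the linear Volterra equation obtained from equality in (i). Then $n\mapsto N^{\rm out}$ maps $\{0\le n\le\bar n\}$ continuously into itself, and the Schauder-Tychonoff theorem applies.

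\subsection{Long time behavior: Main results}

\begin{theorem}\label{thm:noleak}
Let $g_L=0$ and let $(p,N)$ be any solution.
\begin{enumerate}
\item If $g_1<U$, there is a unique steady state $(p^*,N^*)$, and for some $C,\kappa>0$,
\[
\|p(t)-p^*\|_{TV}+|N(t)-N^*|\le Ce^{-\kappa t},\qquad t\ge1 .
\]
The law $p^*$ is uniform in $u$. In $g$ it is the Gaussian with mean $g_0+g_1N^*$ and variance $a_0+a_1N^*$, conditioned on $g>0$. Moreover $N^*\ge g_0/(U-g_1)$.
\item If $g_1\ge U$, then $\liminf_{t\to\infty}N(t)/t\ge g_0/U$.
\end{enumerate}
\end{theorem}

Write $\delta_{T\Z}=\sum_{j\in\Z}\delta_{jT}$.

\begin{theorem}\label{thm:leak}
Let $g_L>0$ and $g_0>g_F$.
\begin{enumerate}
\item Let $g_1<U$. For each integer $k\ge1$ there are $T_k,\sigma_k>0$ with the following property. Whenever $a_0+a_1<\sigma_k^2$, there is a non-stationary $T$-periodic solution, with a density $p$ and a bounded firing rate $N$. As $a_0+a_1\to0$, these solutions satisfy
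\[
T\to T_k,\qquad N\rightharpoonup \tfrac1k\,\delta_{T_k\Z}\quad\text{as measures}.
\]
\item If $g_1\ge U$, every solution satisfies $M(t)\ge(g_0-g_F)t-U$ and $\int_t^{t+1}N\to\infty$.
\end{enumerate}
\end{theorem}

In the $k$-th solution, a fraction close to $1/k$ of the population fires in each burst. Hence the number of distinct periodic orbits tends to infinity as the noise vanishes. The two theorems give the following characterization.

\begin{corollary}
Let $g_0>g_F$. If $g_L>0$ and $g_1<U$, the model has a non-stationary periodic solution for all sufficiently small $a_0+a_1$. Otherwise it has none, whatever the noise.
\end{corollary}

We do not prove that the periodic solutions are stable, and $\sigma_k$ is not explicit. The case $g_L>0$, $g_0\le g_F$ is not treated.

\section{Long time behavior without leak: Proof of Theorem \ref{thm:noleak}}\label{sec:3}

In this section $g_L=0$, so that $X_t=X_0+\int_0^tG$.

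\subsection{Homogenization in the voltage}

\begin{proposition}\label{prop:hom}
There are $C,c>0$ such that, for every input and all $t\ge1$,
\[
\bigl\|p(t)-\tfrac{du}U\otimes p_g(t)\bigr\|_{TV}\le Ce^{-ct},\qquad
|UN^{\rm out}(t)-M(t)|\le Ce^{-ct}\bigl(1+M(0)+b(t)\bigr).
\]
\end{proposition}

\begin{proof}
A measure that is uniform in $u$ stays so. Since
\begin{equation}\label{floor}
\int_0^U\lfloor(x+y)/U\rfloor\,dx=y,
\end{equation}
such a measure contributes equally to $UN^{\rm out}$ and to $M$. Iterating Lemma \ref{lem:linear}(iii), we write $p(j)=du\otimes\psi_j+r_j$, where $0\le r_j\le p(j)$ and $r_j$ has mass at most $e^{-cj}$. This proves the first bound. By \eqref{moments} and the Cauchy-Schwarz inequality,
\[
\int(1+g)\,dr_j\le Ce^{-cj/2}\bigl(1+M(0)+b(j)\bigr).
\]
Let $t\in[j+1,j+2]$. Apply Lemma \ref{lem:linear}(ii) to $r_j$ on $[j,j+1]$, and then (i) on $[j+1,t]$. The contributions of $r_j$ to $N^{\rm out}(t)$ and to $M(t)$ are at most $C\int(1+g+b(t))\,dr_j$. Here we used $b(s)\le e^{t-s}b(t)$ for $s\le t$. The second bound follows.
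\end{proof}

\subsection{The dichotomy}

Let $(p,N)$ be a solution, so that $\dot b=N-b$. Constants may now depend on the solution.

\begin{proof}[Proof of Theorem \ref{thm:noleak}, case $g_1\ge U$]
Proposition \ref{prop:hom} and \eqref{moments} give, for $t\ge1$,
\[
N\ge b+g_0/U-Ce^{-ct}(1+b).
\]
Thus $\dot b\ge g_0/U-Ce^{-ct}(1+b)$. An integrating factor shows that $\liminf b(t)/t\ge g_0/U$, and the same bound follows for $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noleak}, case $g_1<U$]
Now $UN\le C+(g_1+Ce^{-ct})b+C\sqrt b$ for $t\ge1$. Hence $b$ is bounded, and so is $N$ on $[1,\infty)$. Moving the origin of time to $1$, we may assume that $N$ is bounded and that $UN(t)=\E G^0_t+O(e^{-ct})$.

\emph{The steady state.} For a bounded input $n$ on $(-\infty,0]$, set
\[
\mathcal F[n]=\frac1U\,\E\sup_{s\le0}\int_s^0e^r\bigl(\gin\,dr+\sqrt{2a}\,dW_r\bigr).
\]
This functional is nondecreasing in $n$. Indeed, increasing $a$ amounts in law to adding an independent centered Gaussian process, and Jensen's inequality applies. By Doob's inequality and $a\ge a_0$,
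\begin{equation}\label{lip}
|\mathcal F[n]-\mathcal F[n']|\le C\sup_{r\le0}e^{r/2}|n(r)-n'(r)| .
\end{equation}
For constant $n$, the invariant law of $G$ is a conditioned Gaussian. So
\[
\mathcal F[n]=\Psi(n):=\mathcal M(g_0+g_1n,\,a_0+a_1n)/U,
\]
where $\mathcal M(x,y)$ is the mean of $\mathcal N(x,y)$ conditioned to be positive. The function $\mathcal M$ is smooth and nondecreasing in both variables, and $x\le\mathcal M\le x+2\sqrt y$ for $x>0$. Scaling gives $x\mathcal M_x+2y\mathcal M_y=\mathcal M$. Therefore
\[
0\le n\Psi'(n)\le\max\Bigl\{\frac{g_1n}{g_0+g_1n},\frac12\Bigr\}\Psi(n)<\Psi(n).
\]
Thus $\Psi(n)/n$ decreases strictly from $\infty$ to $g_1/U<1$. So $\Psi$ has a unique fixed point $N^*$, and $\Psi'(N^*)<1$. The bound $\mathcal M\ge x$ gives $N^*\ge g_0/(U-g_1)$. By Proposition \ref{prop:hom}, the steady states are exactly the laws described in the theorem with $\Psi(N^*)=N^*$. Let $\bar N$ bound both $N$ and $N^*$. By compactness there is $\gamma<1$ such that $|\Psi(n)-N^*|\le\gamma|n-N^*|$ on $[0,\bar N]$.

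\emph{Convergence of the firing rate.} Extend $N$ by $N^*$ to negative times. Then
\[
N(t)=\mathcal F[N(t+\cdot)]+O(e^{-ct}).
\]
For $0<\kappa\le\min\{c,1/4\}$ and $\tau>0$, let $R=\sup_{s\le\tau}e^{\kappa s}|N(s)-N^*|$. Fix $t\in[0,\tau]$, and let $n'$ be $N(t+\cdot)$ truncated at the levels $N^*\pm Re^{-\kappa t}$. Monotonicity gives $|\mathcal F[n']-N^*|\le\gamma Re^{-\kappa t}$. By \eqref{lip},
\[
|\mathcal F[N(t+\cdot)]-\mathcal F[n']|\le CRe^{-\kappa t}\sup_{r\le0}e^{r/2}(e^{-\kappa r}-1)\le C\kappa Re^{-\kappa t}.
\]
Hence $R\le(\gamma+C\kappa)R+C$. For small $\kappa$, this bounds $R$ independently of $\tau$.

\emph{Convergence of the law.} By Proposition \ref{prop:hom}, it suffices to treat $p_g$. Let $\gin^*$ and $a^*$ be the stationary coefficients. On $[t/2,t]$, change time by $d\tau=(a/a^*)\,ds$. Then $G$ has diffusion coefficient $a^*$ and drift $\gin^*-G+O(e^{-\kappa t/2})(1+G)$, and it runs for a time comparable to $t$.

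Condition on $G_{t/2}=g$. By Girsanov's theorem and Pinsker's inequality, the final law is within $C(1+g)\sqrt t\,e^{-\kappa t/2}$ of that of the process with stationary coefficients. Two copies of the latter with the same noise coalesce once the upper one hits $0$. From $g$, this hitting time exceeds $\tau$ with probability at most $C(1+g)e^{-c\tau}$. Since $M$ is bounded, integration in $g$ completes the proof, with a smaller $\kappa$.
\end{proof}

\section{Periodic solutions: Proof of Theorem \ref{thm:leak}}\label{sec:4}

In this section $g_L>0$ and $g_0>g_F$. The second part of the theorem is short.

\begin{proof}[Proof of Theorem \ref{thm:leak}, case $g_1\ge U$]
Reflection only increases $G$, and $\ell\le g_F$. Hence
\[
M(t)\ge g_0t-\int_0^tM+g_1\int_0^tN,\qquad U\int_s^tN\ge\int_s^t(M-g_F)-U .
\]
Taking $s=0$ gives $M(t)\ge(g_0-g_F)t-U$. The second inequality then gives $\int_t^{t+1}N\to\infty$.
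\end{proof}

From now on $g_1<U$, the integer $k\ge1$ is fixed, and $\sigma=\sqrt{a_0+a_1}$. Section \ref{sec:det} studies the noiseless dynamics, and Section \ref{sec:fp} sets up a modified fixed point problem. Sections \ref{sec:traj} and \ref{sec:limit} show that the modification is inactive when $\sigma$ is small.

\subsection{The noiseless firing map}\label{sec:det}

We describe a periodically forced neuron by a circle map, in the classical way \cite{KHR}. Put
\[
I(g)=\frac{gV_E}{g_L+g},\qquad h(x)=\log\frac x{x-V_F}=\int_0^{V_F}\frac{dv}{x-v}\quad(x>V_F).
\]
Then $J=(g_L+g)(I(g)-v)$. The function $I$ is strictly increasing, $h$ is strictly decreasing, and $I_0:=I(g_0)>V_F$.

Let $\mu\ge0$ be a $T$-periodic measure on $\R$. The input $\mu/k$ produces the noiseless conductance
\[
\bG(t)=g_0+\frac{g_1}k\int_{(-\infty,t]}e^{s-t}\mu(ds).
\]
Let $\Gamma(t)=\int_0^t(g_L+\bG)$, and let $\phi$ be the periodic solution of $\dot\phi=J(\phi,\bG)$. Then $I_0\le\phi<V_E$. The function
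\[
Y=\Gamma+\log(\phi-V_F),\qquad \dot Y=(g_L+\bG)\frac{I(\bG)-V_F}{\phi-V_F},
\]
is increasing and bi-Lipschitz, and $Y(t+T)=Y(t)+\Gamma(T)$.

A neuron reset at time $t$ has voltage $\phi(s)-\phi(t)e^{\Gamma(t)-\Gamma(s)}$ at time $s$. Its next spike time $F(t)$ therefore satisfies $Y(F(t))=Y(t)+h(\phi(t))$. The map $P=F-kT$ is an increasing homeomorphism that commutes with translation by $T$, and
\begin{equation}\label{f}
Y(P(t))=Y(t)+f(t),\qquad f=h(\phi)-k\Gamma(T).
\end{equation}
The fixed points of $P$ are the zeros of $f$. Let $Q=Y\circ P\circ Y^{-1}$. Differentiating $Y+h(\phi)=\Gamma+\log\phi$, we find almost everywhere
\begin{equation}\label{Lambda}
Q'(Y(t))=e^{\Lambda(t)},\qquad \dot f=(e^\Lambda-1)\dot Y,\qquad \Lambda:=h(I(\bG))-h(\phi).
\end{equation}
Note that $|\Lambda|\le K:=h(I_0)$.

For $\mu=\delta_{T\Z}$, the conductance jumps at time $0$ from $g_-=g_0+\frac{g_1}{k(e^T-1)}$ to $g_+=g_-+g_1/k$. For this input we define
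\[
D(T)=f(0),\qquad \lambda(x)=h\bigl(I(g_-+g_1x/k)\bigr)-h(\phi(0)),\quad x\ge0 .
\]
Thus $\lambda(x)$ is the exponent seen by a neuron that fires after a fraction $x$ of its cluster.

\begin{lemma}\label{lem:sync}
Let $\mu=\delta_{T\Z}$.
\begin{enumerate}
\item[(i)] The function $f$ attains its maximum exactly on $T\Z$.
\item[(ii)] The function $D$ has an isolated zero $T_k$ at which it changes sign from positive to negative.
\item[(iii)] The function $\lambda$ is strictly decreasing, $\lambda(0)>0$, and $\bar\lambda:=\int_0^1\lambda(x)\,dx<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar I=I(\bG)$. On $(0,T)$, the function $e^\Gamma(\bar I-\phi)$ has derivative $e^\Gamma\dot{\bar I}<0$. Since $\phi$ is periodic, $\dot\phi$ is first positive and then negative on $(0,T)$. This proves (i). It also gives $I(g_+)>\phi(0)>I(g_-)$, so that $\lambda(0)>0$.

The function $D(T)=h(\phi(0))-k(g_L+g_0)T-g_1$ is real analytic on $(0,\infty)$. As $T\to0$ we have $\phi(0)\to V_E$, so $D\to U-g_1>0$. As $T\to\infty$ we have $D\to-\infty$, because $h(\phi)\le K$. This proves (ii).

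It remains to show $\bar\lambda<0$. On $(0,T)$ we have $\dot{\bG}=-(\bG-g_0)$. A change of variable and an integration by parts give
\begin{align*}
\int_{g_-}^{g_+}h(I(g))\,dg&=\int_0^Th(\bar I)(\bG-g_0)\,dt,\\
\frac{g_1}k\,h(\phi(0))&=\int_0^Th(\phi)(\bG-g_0)\,dt-\int_0^T\bG\,h'(\phi)\dot\phi\,dt .
\end{align*}
Subtracting,
\begin{equation}\label{identity}
\frac{g_1}k\,\bar\lambda=\int_0^T\bigl(h(\bar I)-h(\phi)\bigr)(\bG-g_0)\,dt+\int_0^T\bG\,h'(\phi)\dot\phi\,dt .
\end{equation}
By periodicity of $\phi$, we may replace $\bG$ by $\bG-I^{-1}(\phi)$ in the last integral. This factor has the sign of $\dot\phi$, and $h'<0$. So the last integral is strictly negative.

For the first integral, note that $\bG-g_0=\frac{g_L+g_0}{g_LV_E}(g_L+\bG)(\bar I-I_0)$. Since $I_0>V_F$, the function
\[
H(x)=(x-I_0)h(x)=V_F-\int_0^{V_F}\frac{I_0-v}{x-v}\,dv
\]
is concave on $(V_F,\infty)$. Consequently
\[
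\bigl(h(\bar I)-h(\phi)\bigr)(\bar I-I_0)=H(\bar I)-H(\phi)-h(\phi)(\bar I-\phi)\le(H'-h)(\phi)\,(\bar I-\phi).
\]
Multiplied by $g_L+\bG$, the right side becomes $(H'-h)(\phi)\dot\phi$, which has integral zero. So the first integral in \eqref{identity} is nonpositive.
\end{proof}

\subsection{A fixed point problem}\label{sec:fp}

From now on, $g_-$, $\lambda$ and $\bar\lambda$ are those of the period $T_k$. Let $K_1$ be the Lipschitz constant of $\lambda$ on $[0,2]$, and note that $|\lambda|\le K$. Choose $q\in(0,1/4)$, and then $\eps\in(0,1)$, so that
\begin{equation}\label{constants}
c_1:=\tfrac12\lambda(q)>0,\qquad 4Kq<\tfrac12|\bar\lambda|,\qquad 21\eps<c_1q,\qquad(5K+4K_1+2)\eps<\tfrac12|\bar\lambda| .
\end{equation}
For a $T$-periodic measure $\mu\ge0$, set
\[
S_\mu(t)=\mu\bigl((-T/2,t]\bigr),\qquad m(\mu)=S_\mu(T/2),\qquad d(\mu)=|m(\mu)-1|+\int_{(-T/2,T/2]}|t|\,d\mu .
\]
The functional $d$ is convex and weakly continuous, and it vanishes only at $\delta_{T\Z}$. Given $0<r\le\eta\le1/4$, call $(T,\mu)$ \emph{admissible} if $|T-T_k|\le\eta$ and $d(\mu)\le2r$.

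We claim that we can fix $\rho\in(0,T_k/8)$, then $\eta$, and then $r$, so that $T_k$ is the only zero of $D$ in $[T_k-\eta,T_k+\eta]$ and every admissible pair has the following properties.
\begin{enumerate}
\item[(A1)] On $[-\rho,\rho]$ we have $|\Lambda-\lambda(S_\mu)|\le\eps$, $|f|\le\eps$, $|P|<T/4$ and $|P^{-1}|<T/4$.
\item[(A2)] We have $f(t)<0$ for $\rho\le|t|\le T/2$.
\item[(A3)] Let $\nu\ge0$ be a $T$-periodic measure such that
\begin{equation}\label{inv}
P_\#\nu=\nu,\qquad\int_{(0,T]}(F(t)-t)\,d\nu=kT .
\end{equation}
Then $|m(\nu)-1|\le\eps/k$ and $\nu(\{\rho\le|t|\le T/2\})\le\eps$.
\item[(A4)] We have $\max f>0$ if $T=T_k-\eta$, and $\max f<0$ if $T=T_k+\eta$.
\end{enumerate}
Indeed, as $\eta\to0$, the conductances $\bG$ of admissible pairs stay bounded and converge in $L^1_{\rm loc}$ to that of $\delta_{T_k\Z}$. So $\phi$, $f$ and $P$ converge locally uniformly. Also $\bG=g_-+g_1S_\mu/k+O(\rho+\eta)$ on $[-\rho,\rho]$. With Lemma \ref{lem:sync}(i), this gives (A1) and (A2).

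If a circle homeomorphism has a fixed point, its invariant measures are carried by its fixed points. So $\delta_{T_k\Z}$ is the only solution of \eqref{inv} for the limit map. The masses in \eqref{inv} are bounded because $F(t)-t$ is bounded below, and (A3) follows by compactness. Finally, (A4) follows from Lemma \ref{lem:sync}(i) and (ii) by taking $r$ small with $\eta$ fixed.

Let $\sigma<\min\{r,\rho\}$. Consider the set $\mathcal K$ of triples $(T,\nu,\pi)$ such that:
\begin{itemize}
\item $|T-T_k|\le\eta$;
\item $\nu$ is a $T$-periodic function with $0\le\nu\le C_3$;
\item $\pi$ is a probability measure on $(\R/U\Z)\times[0,\infty)$ with $\int g^2d\pi\le C_1^2$ and $\|\pi\|_*\le C_2$.
\end{itemize}
We record $\nu$ as a function of $t/T$, with the weak-$*$ topology, and give $\pi$ the weak topology. Then $\mathcal K$ is convex, compact and metrizable. For a point of $\mathcal K$, put
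\begin{equation}\label{mu}
\alpha=\min\Bigl\{1,\frac{(d(\nu)-r)_+}r\Bigr\},\qquad \mu=(1-\alpha)\nu+\frac\alpha\sigma\mathbf 1_{[0,\sigma]+T\Z}.
\end{equation}
By convexity of $d$, the pair $(T,\mu)$ is admissible. Run \eqref{process} on $[0,T]$ with input $\mu/k$ and initial law $\pi$. Map $(T,\nu,\pi)$ to $(T',kN^{\rm out},p(T))$, where $T'$ is the point of $[T_k-\eta,T_k+\eta]$ nearest to $T+2q-S_\nu(0)$.

Since $m(\mu)\le3/2$, the function $b$ is bounded independently of $C_1,C_2,C_3$ and $\sigma$. We can therefore choose $C_1$ by \eqref{moments}, then $C_2$ by Lemma \ref{lem:linear}(ii), and then $C_3$ by Lemma \ref{lem:linear}(i), so that $\mathcal K$ is mapped into itself. The constant $C_1$ does not depend on $\sigma$. The map is continuous by Lemma \ref{lem:linear}(iv), so it has a fixed point by the Schauder-Tychonoff theorem.

At a fixed point, the law of the process is $T$-periodic, and we may regard the process as defined for all $t\in\R$. Its spike rate is $\nu/k$. The definition of $T'$ gives
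\begin{equation}\label{phase}
S_\nu(0)\le2q\quad\text{if }T>T_k-\eta,\qquad\qquad S_\nu(0)\ge2q\quad\text{if }T<T_k+\eta .
\end{equation}

\begin{proposition}\label{prop:limit}
For any choice of fixed points, $T\to T_k$ and $d(\nu)\to0$ as $\sigma\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:leak}, case $g_1<U$]
By Proposition \ref{prop:limit}, $\alpha=0$ for small $\sigma$. The input then equals the spike rate, so we have a periodic solution with $N=\nu/k$ bounded. It has the stated limit, and in particular it is not stationary. Since $\|p(t)\|_*<\infty$ and the nondegenerate diffusion $G_t$ has a density, $p(t)$ has a density.
\end{proof}

\subsection{Typical trajectories}\label{sec:traj}

Consider the process at a fixed point, with spike times $t_i$. In the rest of Section \ref{sec:4}, constants are independent of $\sigma$. Let $L=\lceil\log^2\sigma\rceil$ and
\[
\mathcal L(s,s')=\sum_{s<t_i\le s'}h(I(G_{t_i}))-\int_s^{s'}(g_L+G).
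\]

\begin{lemma}\label{lem:traj}
There is an event $\Omega$, with $\PP(\Omega)\to1$ as $\sigma\to0$, on which:
\begin{enumerate}
\item[(a)] $|G-\bG|\le\sigma^{3/4}$ on $[-2LT,3LT]$;
\item[(b)] $|t_{i+1}-F(t_i)|\le C\sigma^{3/4}$ for all $t_i\in[-LT,2LT]$;
\item[(c)] $\mathcal L(s,s')\le2\log(1/\sigma)$ for all $s<s'$ in $(T/2+T\Z)\cap[-LT,2LT]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0=-2LT-2\log(1/\sigma)$. Let $G'$ be the reflected process with the same noise, started from $\bG(s_0)$ at time $s_0$. Then $|G_t-G'_t|\le\sigma^2|G_{s_0}-\bG(s_0)|$ for $t\ge-2LT$, and $G_{s_0}$ is bounded in $L^2$. Moreover $G'=\bG+Z$ as long as $|Z|<g_0$, where $Z_t=\int_{s_0}^te^{s-t}\sqrt{2a}\,dW_s$. The integral of $a$ over a period is comparable to $\sigma^2$. By the Gaussian maximal inequality, $\sup|Z|$ over a period exceeds $\sigma^{3/4}/2$ with probability at most $C\exp(-c\sigma^{-1/2})$. So (a) holds with probability tending to $1$.

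Under (a) we have $\dot X\ge(g_0-g_F)/2$ for small $\sigma$. Gronwall's inequality in one cell then gives (b).

For (c), fix $s<s'$. Lift the voltage to $\R$ by adding $V_F$ at each spike, and call it $V$; it is a bi-Lipschitz function of $X$. For a given path $G>g_F$, the flow map $V_s\mapsto V_{s'}$ is increasing and commutes with translation by $V_F$. Each spike multiplies its derivative by $J(0,G)/J(V_F,G)=e^{h(I(G))}$. So the derivative is $e^{\mathcal L(s,s')}$, except at finitely many points per period. Hence, in a bounded interval, the values $V_s$ for which $\mathcal L(s,s')>2\log(1/\sigma)$ have measure at most $C\sigma^2$.

Move the origin of time to $s-3T$ and restart \eqref{process} there. Let $A(t)=\int_0^t2ae^{2r}dr$. Apply \eqref{split} with
\[
\zeta(t)=\frac2{A(3T)}\bigl(\min\{A(t),A(3T)-A(t)\}\bigr)_+ .
\]
Each of the first three periods contributes an amount comparable to $\sigma^2$ to $A$. Thus $\zeta\ge c$ on $[T,2T]$, and $\theta$ has standard deviation $\sqrt{A(3T)}/2\ge c\sigma$.

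Condition on the past and on $\xi^\perp$, and consider only those $\theta$ for which (a) holds. For these there is no reflection, so $G$ depends on $\theta$ only through the term $e^{-t}\theta\zeta(t)$. In particular, $G$ is independent of $\theta$ after time $s$. The value $V_s$ stays in a bounded interval, and \eqref{compare} gives $V_s(\theta')-V_s(\theta)\ge c(\theta'-\theta)$ for $\theta'>\theta$. So the values of $\theta$ for which $\mathcal L(s,s')>2\log(1/\sigma)$ have measure at most $C\sigma^2$, and hence probability at most $C\sigma$. There are $O(L^2)$ pairs $(s,s')$, and $L^2\sigma\to0$.
\end{proof}

The number of spikes in $(0,LT]$ is at most $1+\int_0^{LT}G/U$, which is $O(L)$ in $L^2$. Hence $m(\nu)$ is bounded. Moreover, for uniformly bounded $T$-periodic functions $\varphi$,
\begin{equation}\label{average}
\int_{(0,T]}\varphi\,d\nu=\frac kL\,\E\Bigl[\mathbf 1_\Omega\sum_{0<t_i\le LT}\varphi(t_i)\Bigr]+o(1).
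\end{equation}

\subsection{The vanishing noise limit: Proof of Proposition \ref{prop:limit}}\label{sec:limit}

Take a sequence of fixed points with $\sigma\to0$. We now mark their data by a subscript $\sigma$. It suffices to prove the conclusion along a subsequence. So assume that $T_\sigma\to T$, $\alpha_\sigma\to\alpha$ and $\nu_\sigma\rightharpoonup\nu$. Then
\[
\mu_\sigma\rightharpoonup\mu=(1-\alpha)\nu+\alpha\delta_{T\Z}.
\]
The pair $(T,\mu)$ is admissible, and $f_\sigma\to f$, $P_\sigma\to P$ locally uniformly.

Apply \eqref{average} to $\varphi=\psi-\psi\circ F_\sigma$, with $\psi$ Lipschitz and $T_\sigma$-periodic, and then to $\varphi=F_\sigma-{\rm id}$. By Lemma \ref{lem:traj}(b), the sums telescope to $O(1)$ and $LT_\sigma+O(1)$ respectively. Hence $\nu$ satisfies \eqref{inv}.

\medskip\noindent\textbf{Step 1: the map $P$ has a fixed point.}
Suppose not. Then $f<0$ everywhere by (A2). By (A4) and \eqref{phase}, $S_{\nu_\sigma}(0)\le2q$ for small $\sigma$. Hence $\nu((-T/2,0))\le2q$.

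By invariance, $\nu((P(t),t])$ and $\nu([P(t),t))$ do not depend on $t$. By Fubini's theorem and \eqref{inv}, both are equal to
\[
\frac1T\int_{(0,T]}(t-P(t))\,d\nu=k\bigl(m(\nu)-1\bigr),
\]
which is at most $\eps$ by (A3). By \eqref{f} and \eqref{Lambda}, the ratio $f(P(t))/f(t)$ is an average of $e^\Lambda$ over $[P(t),t]$. Its logarithm has zero integral against $\nu$, by invariance. Therefore
\begin{equation}\label{zero}
0\le\int_{(-T/2,T/2]}\ \sup_{[P(t),t]}\Lambda\ \,d\nu(t).
\end{equation}

If $0\le P(t)<t\le\rho$, then on $[P(t),t]$ we have
\[
S_\mu=(1-\alpha)S_\nu+\alpha\ge S_\nu-\eps\ge S_\nu(t)-2\eps .
\]
By (A1), the integrand in \eqref{zero} is then at most $\lambda(S_\nu(t))+(2K_1+1)\eps$. The remaining $t$ satisfy $t<0$, or $0\le t<P^{-1}(0)$, or $t>\rho$. They have total mass at most $2q+2\eps$, and there the integrand is at most $\lambda(S_\nu(t))+2K$. Since $\lambda$ decreases and $S_\nu$ is right-continuous,
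\[
\int\lambda(S_\nu)\,d\nu\le\int_0^{m(\nu)}\lambda\le\bar\lambda+K\eps .
\]
Thus \eqref{zero} gives $0\le\bar\lambda+4Kq+(5K+4K_1+2)\eps$, which contradicts \eqref{constants}.

\medskip\noindent\textbf{Step 2: the leading neurons.}
By Step 1, $\nu$ is carried by the zeros of $f$. These lie in $(-\rho,\rho)+T\Z$, and \eqref{inv} gives $m(\nu)=1$. By (A4) and \eqref{phase}, $S_{\nu_\sigma}(0)\ge2q$ for small $\sigma$. Choose $t_\sigma\in(-\rho,0)$ with $S_{\nu_\sigma}(t_\sigma)=q$, and let $E_\sigma=[-\rho,t_\sigma]$. Along a subsequence, $t_\sigma\to t_*\in(-\rho,0]$.

The added pulse in \eqref{mu} lies to the right of $0$, so $S_{\mu_\sigma}\le q$ on $E_\sigma$. By (A1) and \eqref{constants},
\begin{equation}\label{expanding}
\Lambda_\sigma\ge c_1+2\eps\quad\text{on }E_\sigma,\qquad\nu_\sigma(E_\sigma)\to q .
\end{equation}
By \eqref{Lambda}, $f$ is strictly increasing on $[-\rho,t_*]$. This interval has $\nu$-mass at least $q$, so it contains a zero of $f$. Hence $f(t_*)\ge0$.

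The next lemma says that these leading neurons cannot be separated from the attracting part of the cluster.

\begin{lemma}\label{lem:select}
For every $z\in(t_*,\rho]$, we have $\lambda(S_\mu(z))\le-2\eps$.
\end{lemma}

\begin{proof}
Suppose this fails for some $z$. Since $\limsup S_{\mu_\sigma}(z)\le S_\mu(z)$, (A1) gives, for small $\sigma$,
\begin{equation}\label{flat}
\Lambda_\sigma\ge-3\eps\quad\text{on }[-\rho,z].
\end{equation}
Set
\[
w=Y_\sigma(t_\sigma),\qquad\omega=\max\{\sigma^{1/2},-f_\sigma(t_\sigma)\}.
\]
Then $Q_\sigma(w)\ge w-\omega$, and $\omega\to0$ because $f(t_*)\ge0$.

We work on $\Omega$. The \emph{phase} of a spike is its time reduced modulo $T_\sigma$ to $(-T_\sigma/2,T_\sigma/2]$. A \emph{run} is a maximal string of consecutive spikes in $(0,LT_\sigma]$ with phases in $[-\rho,z]$. To a spike of a run at time $jT_\sigma+\tau$, with phase $\tau$, attach the block
\[
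\bigl((j-\tfrac12)T_\sigma,\ (j+k-\tfrac12)T_\sigma\bigr].
\]
By (A1) and Lemma \ref{lem:traj}(b), this block contains no other spike. Different blocks are disjoint, and those of one run are adjacent. In particular, all runs together contain at most $L/k+2$ spikes.

Consider a run with $n$ spikes, of which $n_E\ge1$ have phase in $E_\sigma$. Let $y_1,\dots,y_n$ be the images of its phases under $Y_\sigma$. Then
\[
|y_{i+1}-Q_\sigma(y_i)|\le C\sigma^{3/4}\le\omega/2 .
\]

\emph{The time spent in $E_\sigma$ is short.} We claim that
\begin{equation}\label{short}
c_1n_E\le5\eps n+4\log(1/\omega).
\end{equation}
Suppose first that $\omega>\sigma^{1/2}$, so that $Q_\sigma(w)=w-\omega$. If $y_i\le w$, then \eqref{expanding} gives
\[
w-y_{i+1}\ge e^{c_1}(w-y_i)+\omega/2 .
\]
The $y_i$ are bounded, so $c_1n_E\le\log(1/\omega)+C$. This implies \eqref{short}.

Suppose next that $\omega=\sigma^{1/2}$. By Lemma \ref{lem:traj}(a), the block of a spike with phase $\tau$ contributes
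\[
h(I(\bG_\sigma(\tau)))-k\Gamma_\sigma(T_\sigma)+O(\sigma^{3/4})=\Lambda_\sigma(\tau)+f_\sigma(\tau)+O(\sigma^{3/4})
\]
to $\mathcal L$. This is at least $c_1$ if $\tau\in E_\sigma$, and at least $-5\eps$ otherwise. Lemma \ref{lem:traj}(c) bounds the total by $2\log(1/\sigma)=4\log(1/\omega)$, and \eqref{short} follows again.

\emph{The approach to $E_\sigma$ is long.} Suppose the run does not start with the first spike in $(0,LT_\sigma]$. Let $jT_\sigma+\tau_1$ be its first spike, and write the previous spike as $(j-k)T_\sigma+\tau_0$. Then $\tau_0\notin[-\rho,z]$ and $\tau_1=P_\sigma(\tau_0)+o(1)$. Since $P(-\rho)<-\rho$, we cannot have $\tau_0<-\rho$. Hence $\tau_0>z$ and $\tau_1\ge P(z)-o(1)$. As $P(z)>P(t_*)\ge t_*$, we obtain $y_1-w\ge c_2$, with $c_2>0$ independent of $\sigma$.

As long as $y_i\ge w$, \eqref{flat} gives $y_{i+1}-w\ge e^{-3\eps}(y_i-w)-2\omega$. Up to the first entrance in $E_\sigma$, therefore,
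\[
y_{i+1}-w\ge c_2e^{-3\eps i}-\frac{2\omega}{1-e^{-3\eps}} .
\]
For small $\sigma$ this forces $n\ge\frac1{4\eps}\log(1/\omega)$. Combined with \eqref{short}, it gives $c_1n_E\le21\eps n$.

We now sum over all runs, using \eqref{short} alone for the first one. On $\Omega$,
\[
c_1\,\#\{t_i\in(0,LT_\sigma]\text{ with phase in }E_\sigma\}\le21\eps(L/k+2)+2\log(1/\sigma).
\]
Since $\log(1/\sigma)=o(L)$, \eqref{average} and \eqref{expanding} give $c_1q\le21\eps$. This contradicts \eqref{constants}.
\end{proof}

\noindent\textbf{Step 3: the limit is a single cluster.}
By Lemma \ref{lem:select} and (A1), $\Lambda\le-\eps$ on $(t_*,\rho]$, so $f$ is strictly decreasing there. With Step 2, $t_*$ is the unique maximum point of $f$ on $[-\rho,\rho]$.

Next, $t_*$ is an atom of $\nu$. Indeed, $\nu((-T/2,t_*))\le q$. If $t_*=0$, then $S_\nu(t_*)\ge2q$. If $t_*<0$, then Lemma \ref{lem:select} and right-continuity give $\lambda(S_\mu(t_*))<0<\lambda(q)$, so $S_\nu(t_*)\ge S_\mu(t_*)>q$.

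Since $\nu$ is carried by the zeros of $f$, we get $f(t_*)=0$. Hence $\max f=0$ and $\nu=\delta_{t_*+T\Z}$. By (A4), $|T-T_k|<\eta$. So \eqref{phase} gives $S_{\nu_\sigma}(0)=2q<1$ for small $\sigma$, which excludes $t_*<0$. Therefore $\nu=\mu=\delta_{T\Z}$ and $d(\nu_\sigma)\to0$. Finally $D(T)=f(0)=0$, so $T=T_k$. This proves Proposition \ref{prop:limit}. \qed

\appendix
\section{Proof of the linear estimates in Lemma \ref{lem:linear}}

\emph{Proof of (i).} Let $p(0)\le du\otimes\psi$, and let $\psi(t)$ be the evolution of $\psi$ under the dynamics of $G$. For a fixed path $G$, the map $X_0\mapsto X_t$ commutes with translation by $U$. By \eqref{compare}, it contracts distances by at most $e^{-\beta t}$. Hence $p(t)\le e^{\beta t}du\otimes\psi(t)$. Since $\dot X\le G$, \eqref{floor} shows that the mean number of spikes in $(t,t']$ is at most
\[
e^{\beta t}\int_t^{t'}\!\!\int g\,\psi(s,dg)\,ds .
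\]
Both bounds now follow from \eqref{moments}.

\medskip
For (ii) and (iii), consider a window $[s,s+3\epsilon]$ in a bounded time interval, and the event
\[
\mathcal E=\{\xi_r>\xi_s\text{ for all }r\in[s+\epsilon,s+3\epsilon]\}.
\]
The ratio $\gin/a$ is bounded below, uniformly in the input. So, in the clock given by its variance, $\xi_r-\xi_s$ dominates a Brownian motion with a drift $c_0>0$. At time $s+\epsilon$ this clock has reached at least $\tau=2a_0\epsilon$. The Brownian motion exceeds $\sqrt\tau$ at time $\tau$ with probability at least $c$. From there it stays positive forever with probability at least $1-e^{-2c_0\sqrt\tau}$. Hence
\begin{equation}\label{success}
\PP(\mathcal E)\ge c\sqrt\epsilon .
\end{equation}

Apply \eqref{split} with the tent function $\zeta$ of height $1$ supported on $[s+\epsilon,s+3\epsilon]$. The standard deviation $\varsigma$ of $\theta$ is at least $\sqrt{a_0\epsilon}$. We have $\mathcal E=\{\theta>\theta_0\}$, with $\theta_0\le\infty$ a function of $\xi^\perp$. On this half-line, the running infimum of $\xi$ does not depend on $\theta$. So $G_r$ depends on $\theta$ only through the term $e^{-r}\theta\zeta(r)$.

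For $t\ge s+3\epsilon$, formula \eqref{process} shows that $G_t$ is nonincreasing in $\theta$. Thus $\tilde G_t=\inf_\theta G_t$ is a function of $(G_0,\xi^\perp)$. It satisfies $\tilde G_t\le G_t$, with equality on $\mathcal E$.

\medskip
\emph{Proof of (ii).} For $\theta'>\theta>\theta_0$, inequality \eqref{compare} and $0\le\ell\le g_F$ give
\[
c\epsilon(\theta'-\theta)\le X_t(\theta')-X_t(\theta)\le\epsilon(\theta'-\theta)+g_Ft_1 .
\]
Let $B\subset[0,U)$ be a Borel set. In an interval of length $1/\epsilon$, the values $\theta>\theta_0$ with $X_t\bmod U\in B$ have measure at most $C|B|/\epsilon$. The suprema of the density of $\theta$ over a partition into such intervals sum to at most $\epsilon+C/\varsigma$. Therefore
\begin{equation}\label{density}
\PP\bigl(\mathcal E,\ X_t\bmod U\in B\mid X_0,G_0,\xi^\perp\bigr)\le C\epsilon^{-3/2}|B| .
\end{equation}

Take disjoint windows in $[0,t_0]$ with $\epsilon_j=t_0j^{-3/2}/9$ for $j\ge1$. Their events $\mathcal E_j$ are independent. Let $\mathcal H_j$ be the event that $\mathcal E_1,\dots,\mathcal E_{j-1}$ all fail. By \eqref{success}, $\PP(\mathcal H_j)\le C\exp(-cj^{1/4})$. Moreover, $\mathcal H_j$ is determined by the process $\xi^\perp$ of the $j$-th window. Decompose according to the first $\mathcal E_j$ that occurs. Then \eqref{density} gives $p(t)\le du\otimes\psi$, with
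\[
\psi=C\sum_j\epsilon_j^{-3/2}\,\PP\bigl(\mathcal H_j,\ \tilde G^{(j)}_t\in\cdot\,\bigr).
\]
Since $\mathcal H_j$ is independent of $G_0$, \eqref{moments} yields
\[
\int(1+g)\,d\psi\le C\sum_j\epsilon_j^{-3/2}\,\PP(\mathcal H_j)^{1/2}\bigl(1+M(0)+\|G_t^0\|_{L^2}\bigr)\le C\bigl(1+M(0)+b(t)\bigr).
\]

\emph{Proof of (iii).} Use the single window $[0,1]$. By \eqref{success}, there is a constant $R>0$ such that $\PP(\theta_0\le R\varsigma)\ge c$. Condition on $(X_0,G_0,\xi^\perp)$ with $\theta_0\le R\varsigma$. For $\theta>R\varsigma$ we have $G_1=\tilde G_1$ and $X_1={\rm const}+\vartheta\theta$, where $\vartheta=\int e^{-r}\zeta(r)\,dr$. Note that $\vartheta\varsigma\ge c$.

The Gaussian density decreases on the positive half-line. So the law of $X_1\bmod U$, restricted to $\theta>R\varsigma$, has density at least
\[
U^{-1}\,\PP(\vartheta\theta>R\vartheta\varsigma+U)\ge c .
\]
Thus $p(1)\ge c\,du\otimes\PP(\theta_0\le R\varsigma,\ \tilde G_1\in\cdot\,)$.

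\medskip
\emph{Proof of (iv).} Couple the initial states so that they converge almost surely. Write the martingale parts of the $\xi^i$ as time changes of one Brownian motion. Then $G^i\to G$ locally uniformly, almost surely. Let $\epsilon>0$. By \eqref{compare}, for large $i$ the path $X^i$ stays, on $[0,t+1]$, between the solutions driven by $G$ and started from $X_0\pm\epsilon$.

For fixed $G$, the monotone map $X_0\mapsto X_t$ has at most countably many discontinuities. Since $\|p(0)\|_*<\infty$, the point $X_0$ almost surely avoids them. The paths $X^i$ are equi-Lipschitz, so $X^i_{t_i}\to X_t$. By (i), $X_t\notin U\Z$ almost surely, and so the spike counts converge too. They are bounded by $1+\int_0^{t_i}G^i/U$, which is uniformly integrable. \qed

\end{document}
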